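\documentclass[a4paper,reqno,11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[american]{babel}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}

\begin{document}
\title{Vertex-coloring graphs with edge weights from lists of size four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The list version of the 1-2-3 conjecture asserts that if a graph has no isolated edge and each edge is given a list of three real numbers, then weights can be chosen from the lists so that adjacent vertices get different weighted degrees. The best known general result requires lists of size five. We prove that size four suffices, even if the vertices carry arbitrary prescribed weights. We also obtain the conjectured size three for graphs whose normalized adjacency matrix has no eigenvalue below $-1/3$.
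\end{abstract}

\section{Introduction}
All graphs are finite and simple. For a graph $G=(V,E)$ and a weighting $\omega:E\to\RR$, the weighted degree of a vertex $v$ is $s_\omega(v)=\sum_{e\ni v}\omega(e)$. The weighting is vertex-coloring if adjacent vertices have different weighted degrees. Karo\'nski, {\L}uczak, and Thomason \cite{KLT} conjectured that the weights $1,2,3$ suffice for such a weighting whenever $G$ has no isolated edge. Bartnicki, Grytczuk, and Niwczyk \cite{BGN} conjectured that the same holds when every edge has its own list of three real numbers. More generally, following \cite{PW,WZ11}, a graph is $(k,k')$-choosable if, for all lists of $k$ real numbers on the vertices and $k'$ real numbers on the edges, one can pick weights $\beta(v)$ and $\omega(e)$ from the lists so that $\beta+s_\omega$ is a proper vertex coloring. Wong and Zhu \cite{WZ11} conjectured that every graph without isolated edge is $(1,3)$-choosable. The triangle shows that three would be optimal.

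For the weight set $\{1,\ldots,k\}$, Kalkowski, Karo\'nski, and Pfender \cite{KKP} reached $k=5$. Keusch lowered this to $k=4$ \cite{Keusch4} and then proved the conjecture with $k=3$ \cite{Keusch3}. His arguments use parities of weighted degrees, which have no meaning for arbitrary lists. In the list setting, Wong and Zhu \cite{WZ16} proved that all graphs are $(2,3)$-choosable, and Deng and Qiu \cite{DQ} settled $(2,2)$-choosability for lists of a common span. When the vertex weights are prescribed, the first constant bound is due to Cao \cite{Cao}, who showed that graphs without isolated edge are $(1,17)$-choosable. Zhu \cite{Zhu} improved this to $(1,5)$, which has remained the best general bound. Lu and Zhu \cite{LZ} obtained $(1,4)$-choosability for graphs of minimum degree at least $0.999|V|$. The $(1,3)$-conjecture is known, among other cases, for graphs of maximum average degree below $11/4$ \cite{LWZ} and for large dense Eulerian graphs \cite{LZ}. Recently, Deng \cite{Deng} showed that any fixed set of three real weights works for regular graphs without isolated edge.

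Our main result lowers Zhu's bound from five to four. It extends the theorem of \cite{Keusch4} from the set $\{1,2,3,4\}$ to arbitrary lists.

\begin{theorem}\label{thm:main}
Every graph $G=(V,E)$ without isolated edge is $(1,4)$-choosable. That is, given any $\beta:V\to\RR$ and a set $L(e)$ of four real numbers for each edge $e$, there are weights $\omega(e)\in L(e)$ such that
$$\beta(u)+s_\omega(u)\neq\beta(v)+s_\omega(v)\qquad\text{for all } uv\in E.$$
\end{theorem}

We do not prove the $(1,3)$-conjecture in general. We do prove it for graphs in which no set of vertices is close to spanning a bipartite component. Below, $e(A)$ counts the edges inside $A$, and $e(A,B)$ counts the edges between disjoint sets $A$ and $B$.

\begin{theorem}\label{thm:three}
Let $G=(V,E)$ be a graph in which all disjoint sets $A,B\subseteq V$ satisfy
\begin{equation}\label{eq:far}
e(A,B)\le 2e(A)+2e(B)+\tfrac12\, e\big(A\cup B,\,V\setminus(A\cup B)\big).
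\end{equation}
Then $G$ is $(1,3)$-choosable. In particular, this holds if $G$ has no isolated vertex and all eigenvalues of its normalized adjacency matrix are at least $-1/3$.
\end{theorem}

For example, $2\sqrt{d-1}<d/3$ for $d\ge35$. Hence, by Friedman's eigenvalue theorem \cite{Friedman}, a random $d$-regular graph with fixed $d\ge 35$ is asymptotically almost surely $(1,3)$-choosable.

\section{Proof}
We first translate the problem into algebra, outline the argument, and state five lemmas. For $U\subseteq V$, let $N(U)$ be the set of vertices with a neighbor in $U$, and let $N[U]=N(U)\cup U$. Introduce a variable $x_v$ for every vertex and a variable $y_e$ for every edge. Fix a linear order of the vertices and put
$$Q_G=\prod_{uv\in E,\;u<v}(x_u-x_v),\qquad h_{uv}=x_u+x_v .$$
For a polynomial $f$ in the vertex variables, let $\widehat f$ arise from $f$ by the substitution $x_v=\sum_{e\ni v}y_e$, and let $f(\partial)$ be the operator obtained by replacing each $x_v$ with $\partial_v=\partial/\partial x_v$. A polynomial \emph{has} a monomial if the corresponding coefficient is nonzero.

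The Combinatorial Nullstellensatz \cite{Alon} states that if a real polynomial has a monomial $y^k=\prod_e y_e^{k_e}$ of maximum total degree, and $|L(e)|>k_e$ for all $e$, then the polynomial does not vanish identically on $\prod_eL(e)$. We apply it to the product of the differences $\beta(u)+s_y(u)-\beta(v)-s_y(v)$ over all edges. If $\widehat{Q_G}\ne0$, this product has $\widehat{Q_G}$ as its part of highest degree. Thus $G$ is $(1,K+1)$-choosable as soon as $\widehat{Q_G}$ has a monomial with all exponents at most $K$. By the chain rule, if $f$ is homogeneous of degree $\sum_e k_e$, then
\begin{equation}\label{eq:chain}
\widehat f\text{ has the monomial } y^k\quad\Longleftrightarrow\quad\Big(\prod_e h_e^{k_e}\Big)(\partial)\,f\neq0 .
\end{equation}
For a finite multiset $X$ of linear forms, let $W(X)$ be the linear span of the products of all sub-multisets of $X$, including the empty product. Let $X_K$ consist of $K$ copies of each $h_e$. By \eqref{eq:chain}, it suffices to find $F\in W(X_K)$ such that $F(\partial)Q_G$ is a nonzero constant. This formulation goes back to Cao \cite{Cao}; see also \cite{Zhu}.

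We build $F$ by deleting independent sets one after another. The first lemma tells us which factors delete a given set. Its proof is a variant of the positivity argument behind \cite{Cao,Zhu}.

\begin{lemma}\label{lem:delete}
Let $U$ be an independent set of a graph $H$. Let $F$ be a product of blocks of the following types, where $u,u'\in U$:
\begin{enumerate}[(i)]
\item $x_u$, which \emph{serves} $u$;
\item $(x_u-x_{u'})^2$ with $u\ne u'$, or $(x_u+x_{u'})^2$, which serves both $u$ and $u'$ (and serves $u$ twice if $u=u'$);
\item $x_u+x_{u'}$, which serves only $u$, and only once.
\end{enumerate}
Suppose that at most one block has type (iii) and that each $u\in U$ is served exactly $\deg_H(u)$ times. Then $F(\partial)Q_H=c\,Q_{H-U}$ for some constant $c\neq0$.
\end{lemma}

If a vertex $v$ has two neighbors $u,u'\in U$, then $(h_{vu}-h_{vu'})^2$ serves both of them and uses each of the two edges only twice. The difficulty lies with vertices that have an odd number of neighbors in $U$. We choose $U$ by linear algebra over $\FF_2$, so that almost all such vertices can be matched with each other. The third copy of an edge then provides each neighbor $v$ of $U$ with a \emph{token}, a form that acts as $x_v$ and removes the parity obstruction at $v$ for good. To have enough freedom in the choice of $U$, we first give tokens to a set of vertices that meets all odd cycles in a suitable subgraph. This is done with the next two lemmas.

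For a vector $\xi$, let $\deg_\xi F$ be the degree of $F(x+t\xi)$ in $t$. The following criterion is known from the theory of power ideals and zonotopal algebra \cite{AP,HR}. We include its short proof.

\begin{lemma}\label{lem:span}
Let $X$ be a finite multiset of linear forms and $F$ a polynomial on a finite-dimensional real vector space. If $\deg_\xi F\le|\{\ell\in X:\ell(\xi)\ne0\}|$ for every vector $\xi$, then $F\in W(X)$.
\end{lemma}

\begin{lemma}\label{lem:odd}
Let $Z$ be a smallest set of vertices of a graph $H$ such that $H-Z$ is bipartite. Then $\prod_{z\in Z'}x_z\in W(\{h_e:e\in E(H)\})$ for every $Z'\subseteq Z$.
\end{lemma}

The deletion process is summarized in our main lemma. It needs an initial token in every component.

\begin{lemma}\label{lem:main}
Let $G=(V,E)$ be a graph and let $R\subseteq V$ meet every component. For $w\in R$, let $\rho_w$ be the sum of $x_w$ and a linear form in variables that are not indexed by $V$. Let $X$ consist of one copy of each $\rho_w$, three copies of $h_e$ for each edge $e$ with no end in $R$, and two copies of $h_e$ for each edge $e$ with exactly one end in $R$.
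\begin{enumerate}[(a)]
\item For every $R'\subseteq R$ there is $F\in W(X)$ with $F(\partial)Q_G=\big(\prod_{w\in R'}\partial_w\big)Q_{G[R]}$.
\item If $R$ is independent, there is a product $F$ of $|E|$ members of $X$ such that $F(\partial)Q_G\neq0$ and, for each $w\in R$, at most $\deg(w)$ of the factors are $\rho_w$ or copies of forms $h_e$ with $e\ni w$.
\end{enumerate}
\end{lemma}

If the graph contains a triangle, the triangle supplies the initial tokens. Otherwise we take them from the edges at a vertex of minimum degree, and afterwards insert the missing factors of $Q_G$ with the last lemma. It is a form of the hard Lefschetz theorem for products of projective spaces \cite{Stanley}, and we give the standard $\mathfrak{sl}_2$ proof, cf.\ \cite{Proctor}.

\begin{lemma}\label{lem:lefschetz}
Let $\ell=\sum_{e\in S}\lambda_ey_e$ with all $\lambda_e\ne0$, and let $K_e\in\NN_0$ for $e\in S$. Suppose that a real polynomial $f$ has a monomial $y^k$ with $k_e\le K_e$ for all $e\in S$ and $2\sum_{e\in S}k_e<\sum_{e\in S}K_e$. Then $\ell f$ has a monomial $y^{k'}$ with $k'_e\le K_e$ for $e\in S$ and $k'_e=k_e$ for $e\notin S$.
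\end{lemma}

We now derive the two theorems. The lemmas are proved afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Components can be treated separately, so let $G$ be connected with at least three vertices. We show that $\widehat{Q_G}$ has a monomial with all exponents at most $3$.

Suppose first that $G$ contains a triangle $R=\{w_1,w_2,w_3\}$. We have $2x_{w_1}=h_{w_1w_2}+h_{w_1w_3}-h_{w_2w_3}$, and similarly for $w_2$ and $w_3$. So any product of at most three of the variables $x_{w_j}$ is a combination of products that use each edge of the triangle at most three times. Moreover, $\partial_{w_1}^2\partial_{w_2}Q_{G[R]}=\pm2$. If $V=R$, we take $F=x_{w_1}^2x_{w_2}$. Otherwise we may assume that $w_1$ has a neighbor $u\notin R$. Apply Lemma~\ref{lem:main}(a) with $\rho_w=x_w$ and $R'=\{w_1,w_2\}$. The resulting $F$ uses $h_{w_1u}$ at most twice, so $h_{w_1u}F\in W(X_3)$. Since $(h_{w_1u}F)(\partial)Q_G=\partial_{w_1}^2\partial_{w_2}Q_{G[R]}=\pm2$, we are done.

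Now let $G$ be triangle-free. Take a vertex $v_0$ of minimum degree $d$, with neighbors $w_1,\ldots,w_d$. Put $e_j=v_0w_j$, let $E_j$ be the set of the other edges at $w_j$, and let $n_j=|E_j|\ge d-1$. The set $R=\{w_1,\ldots,w_d\}$ is independent, so the $E_j$ are disjoint. We can write
$$\widehat{Q_G}=\pm f\,\ell_1\cdots\ell_d,\qquad \ell_j=\sum_{i\ne j}y_{e_i}-\sum_{e\in E_j}y_e,$$
where $f=\widehat{Q_{G-v_0}}$ and the substitution is the one belonging to $G$. Apply Lemma~\ref{lem:main}(b) to $G-v_0$ and $R$, with $\rho_{w_j}=h_{e_j}$. By \eqref{eq:chain}, $f$ has a monomial $y^k$ with all exponents at most $3$ such that
$$\kappa_j:=k_{e_j}\le1\qquad\text{and}\qquad\alpha_j:=\sum_{e\in E_j}k_e\le n_j-\kappa_j\qquad(1\le j\le d).$$
Number the neighbors of $v_0$ so that $\kappa_d$ is the smallest of the $\kappa_j$.

We claim that for $0\le j<d$, the polynomial $f\ell_1\cdots\ell_j$ has a monomial whose exponents are at most $3$ everywhere, are at most $\kappa_i$ at each $e_i$, and agree with $k$ on $E_{j+1}\cup\dots\cup E_d$. This holds for $j=0$. For $1\le j<d$, we apply Lemma~\ref{lem:lefschetz} to $\ell_j$ and the monomial from the previous step, with $K_e=3$ on $E_j$ and $K_{e_i}=\kappa_i$ for $i\neq j$. With $\sigma=\sum_{i\ne j}\kappa_i$, the hypothesis of the lemma follows from $2\alpha_j+\sigma<3n_j$. If $\kappa_j=1$, then $\alpha_j\le n_j-1$ and $\sigma\le d-1$. If $\kappa_j=0$, then also $\kappa_d=0$, so $\alpha_j\le n_j$ and $\sigma\le d-2$. In both cases $2\alpha_j+\sigma\le2n_j+d-2<3n_j$, which proves the claim.

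Finally, let $S$ be the set of edges occurring in $\ell_d$. It is nonempty because $G\ne K_2$. The exponents of our monomial on $S$ sum to at most $n_d+d-1=|S|$. So Lemma~\ref{lem:lefschetz} applies to $\ell_d$ with $K_e=3$ on all of $S$, and yields the desired monomial of $\widehat{Q_G}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $\xi\in\RR^V$. Let $m_1$, $m_2$, and $m_3$ count the edges $uv$ with $\xi_u=-\xi_v\ne0$, with $\xi_u=\xi_v\neq0$, and with $|\xi_u|\ne|\xi_v|$, respectively. Summing \eqref{eq:far} over the pairs $A=\{v:\xi_v=\lambda\}$, $B=\{v:\xi_v=-\lambda\}$ with $\lambda>0$ gives $m_1\le2m_2+m_3$. Hence
$$\deg_\xi Q_G=m_1+m_3\le2(m_2+m_3)=|\{\ell\in X_2:\ell(\xi)\ne0\}| ,$$
and Lemma~\ref{lem:span} shows that $Q_G\in W(X_2)$. The constant $Q_G(\partial)Q_G$ is a sum of squares of the coefficients of $Q_G$ with positive weights, so it is nonzero. Thus $G$ is $(1,3)$-choosable.

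The eigenvalue condition says that $2\sum_{uv\in E}\xi_u\xi_v\ge-\frac13\sum_v\deg(v)\xi_v^2$ for all $\xi$. Taking $\xi=1_A-1_B$ and rearranging gives \eqref{eq:far}, even with $\frac14$ in place of $\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
Let $\mu=\prod_{u\in U}x_u^{\deg_H(u)}$. The polynomial $F$ involves only the variables of $U$ and is homogeneous of the same degree as $\mu$. Since $Q_H$ has degree $\deg_H(u)$ in $x_u$, every monomial of $F$ other than $\mu$ annihilates $Q_H$. As $U$ is independent, $\mu(\partial)Q_H$ is a nonzero multiple of $Q_{H-U}$. It remains to show that $F$ has the monomial $\mu$.

The coefficient of $\mu$ is the mean of $F/\mu$ over the torus on which all $x_u$ are complex numbers of modulus $1$. On this torus, a block divided by the variables that it serves equals
$$1,\qquad-|x_u-x_{u'}|^2,\qquad|x_u+x_{u'}|^2,\qquad\text{or}\qquad1+x_{u'}/x_u .$$
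The last kind of factor occurs at most once, and its real part is positive almost everywhere. So the real part of $F/\mu$ is nonzero and of one sign almost everywhere, and the mean is nonzero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
We use induction on $|X|$. Zero forms can be discarded, and if $X$ is empty, then $F$ is constant. Otherwise, take $\ell\in X$ and let $X'$ be $X$ with one copy of $\ell$ removed. The restrictions of $F$ and $X'$ to the hyperplane $\ker\ell$ satisfy the hypothesis. So some $F_0\in W(X')$ agrees with $F$ on $\ker\ell$, and we can write $F-F_0=\ell F_1$. Both $F$ and $F_0$ satisfy the degree bounds for $X$, hence so does $\ell F_1$. Multiplication by $\ell$ raises $\deg_\xi$ by one if $\ell(\xi)\ne0$ and preserves it otherwise. Therefore $F_1$ satisfies the degree bounds for $X'$. By induction $F_1\in W(X')$, and thus $F\in W(X)$.
\end{proof}

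\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Fix $\xi\in\RR^{V(H)}$ and let $S=\{v:\xi_v\neq0\}$. For every edge $e$ with $h_e(\xi)\ne0$, choose an end of $e$ in $S$. Let $C$ be the set of chosen vertices, and remove $C\cup(Z\setminus S)$ from $H$. A remaining edge with an end in $S$ joins two vertices of $S$ on which $\xi$ has opposite signs. The remaining edges outside $S$ belong to $H-Z$. So the remaining graph is bipartite, and the minimality of $Z$ gives $|Z\cap S|\le|C|$. Consequently
$$\deg_\xi\prod_{z\in Z'}x_z=|Z'\cap S|\le|C|\le|\{e\in E(H):h_e(\xi)\ne0\}|,$$
and Lemma~\ref{lem:span} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We delete the vertices of $V\setminus R$ in several steps and build a product $F$ of linear forms, starting from $F=1$. If $H$ is the graph induced by the undeleted vertices, we maintain $F(\partial)Q_G=c\,Q_H$ with $c\ne0$. We write $\equiv$ for congruence modulo the variables that do not belong to vertices of $H$. These variables act as zero on $Q_H$. So, to delete an independent set, it suffices to multiply $F$ by forms congruent to those required in Lemma~\ref{lem:delete}.

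\medskip\noindent\emph{Bookkeeping.}
We regard the members of $X$ as a stock of items, each of which can be spent once. Whenever we form a linear combination of items, they are spent. The result is either \emph{played}, that is, made a factor of $F$, or kept as a new item. A \emph{token} at a vertex $v$ is an item $\tau_v\equiv x_v$ held by $v$. We also allow an \emph{exchange}: with $Z$ as in Lemma~\ref{lem:odd} for some subgraph, we spend one copy of $h_e$ for each edge of that subgraph and receive one item $x_z$ for each $z\in Z$. By expanding and using Lemma~\ref{lem:odd}, we see that the product of $F$ with any set of unspent items always lies in $W(X)$.

Initially, each $w\in R$ holds the token $\rho_w$. An undeleted vertex is \emph{open} if it has never held a token. We also keep a set $\Phi$ of edges called \emph{links}, initially empty. As long as there are open vertices, we proceed in rounds. The following conditions hold at the start and after each round.
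\begin{enumerate}[(A)]
\item Every undeleted vertex is open or holds a token.
\item No open vertex has a deleted neighbor.
\item The links form a forest on the undeleted vertices that are not open. Each tree of this forest contains at most one vertex of $R$.
\item For each edge $e$ of $H$ that is neither a link nor inside $R$, at least two copies of $h_e$ are unspent.
\item For each edge $e$ of $H$ with an open end, no copy of $h_e$ has been spent.
\end{enumerate}
Conditions (B), (C), and (D) will also hold between the moves of a round.

\medskip\noindent\emph{Preparing a round.}
Let $D\ne\emptyset$ be the set of vertices that are open at the start of the round, and let $T$ be the set of the other undeleted vertices. Choose a maximum independent set $I$ of $G[D]$, if possible one that has no neighbor in $T$.

We split $D$ into \emph{parts}, using the local optimality notion of Nemhauser and Trotter \cite{NT}. Let $I_1\subseteq I$ be inclusion-minimal among the nonempty sets for which $I_1$ is a maximum independent set of $G[N[I_1]\cap D]$. Such a set exists, since $I$ itself qualifies. Put $D_1=N[I_1]\cap D$. Any independent set in $D\setminus D_1$ stays independent when $I_1$ is added, so $I\setminus I_1$ is a maximum independent set of $G[D\setminus D_1]$. Repeating the construction there, we obtain a partition of $D$ into parts $D_t$ such that $I_t=I\cap D_t$ is a maximum independent set of $G[D_t]$, and
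\begin{equation}\label{eq:minimal}
\text{no set }I^*\text{ with }\emptyset\ne I^*\subsetneq I_t\text{ is a maximum independent set of }G[N[I^*]\cap D_t].
\end{equation}

For each $t$, let $Z_t$ be a smallest set whose removal makes $G[D_t\setminus I_t]$ bipartite. If $Z_t\ne\emptyset$, perform the exchange for this subgraph and give each $z\in Z_t$ the token $x_z$. By (E), these edges had three copies, so (D) remains true.

If $I$ has no neighbor in $T$, we do one more thing. Since $R$ meets every component, (B) implies that there is an edge $wr$ with $w\in T$ and $r\in D$, and necessarily $r\notin I$. Unless $r$ has just received a token, we make a \emph{loan}: we give $r$ the token $h_{wr}-\tau_w\equiv x_r$ and declare $wr$ a link. The lender $w$ is without a token until the end of the round. It is the only exception to (A) during the round, and it has no neighbor in $I$.

\medskip\noindent\emph{The moves of a round.}
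At any time, let $I'$ be the set of undeleted vertices of $I$, and let $Y$ be the set of open vertices of $D\setminus I$. Given a nonempty set $U\subseteq I'$, call a vertex \emph{odd} if it has an odd number of neighbors in $U$. We call $U$ \emph{admissible} if some matching $M$ of $G$ covers exactly
\begin{itemize}
\item all odd vertices of $Y$, or
\item all odd vertices of $Y$ but one, say $a$, where $a$ has a neighbor $b$ that holds a token or lies in $N(U)$.
\end{itemize}
Every vertex of $N(U)$ lies in $Y$ or holds a token. No copy of an edge at $U$ has been spent, so such an edge has at least two copies, and three if its other end is in $D$. A \emph{move} deletes an admissible set $U$ by the following steps. All congruences refer to the moment before the deletion.
\begin{enumerate}[(1)]
\item For each $v\in N(U)$, split the neighbors of $v$ in $U$ into pairs, with one neighbor $u_v$ left over if $v$ is odd. For each pair $\{u,u'\}$, play $h_{vu}-h_{vu'}=x_u-x_{u'}$ twice.
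\item For each odd vertex $v$ that holds a token, play $h_{vu_v}-\tau_v\equiv x_{u_v}$. The second copy of $h_{vu_v}$ becomes the new $\tau_v$.
\item For each $vv'\in M$, play $h_{vu_v}-h_{vv'}+h_{v'u_{v'}}=x_{u_v}+x_{u_{v'}}$ twice, and declare $vv'$ a link.
\item For each $v\in Y\cap N(U)$, choose a neighbor $u\in U$ and let $\tau_v$ be the third copy of $h_{vu}$.
\item If there is an exceptional vertex $a$, then by now $b$ holds a form $\tau_b$ congruent to $x_b$ or to $x_b+x_u$ for some $u\in U$. Play $h_{au_a}-h_{ab}+\tau_b$, which is congruent to $x_{u_a}$ or to $x_{u_a}+x_u$. From the second copies of the two edges, form $h_{ab}-h_{au_a}=x_b-x_{u_a}$ as the new $\tau_b$. Declare $ab$ a link.
\end{enumerate}
The copies of $h_{vv'}$ and $h_{ab}$ are available by (D), because these edges have an open end and hence were not links. Each edge at a vertex $u\in U$ causes $u$ to be served exactly once, and only step (5) can produce a block of type (iii). So Lemma~\ref{lem:delete} allows us to delete $U$. After the deletion, all new forms $\tau_v$ are tokens, and (B) and (D) hold. Condition (C) is preserved as well, since each new link, including the one from the loan, has an end outside $R$ that met no link before.

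We make moves until no admissible set is left, and then analyze the situation.

\begin{claim}
If no set is admissible, then there is an independent set $A\subseteq Y$ such that $|A\cap D_t|=|I'\cap D_t|$ for all $t$ and no neighbor of $A$ holds a token.
\end{claim}

To prove the claim, note that $G[Y\cap D_t]$ is bipartite, because $Y$ is disjoint from $Z_t$. Take a maximum matching of this graph, and partition $Y\cap D_t$ into \emph{pieces}, namely the matching edges and the single uncovered vertices. By K\H{o}nig's theorem, the number of these pieces is the independence number of $G[Y\cap D_t]$. By (B), an independent subset of $Y\cap D_t$ stays independent when the deleted vertices of $I_t$ are added. Since $I_t$ is maximum in $G[D_t]$, the part $D_t$ contains at most $|I'\cap D_t|$ pieces.

Let $\mathcal P$ be the set of all pieces. Consider the linear map $\FF_2^{I'}\to\FF_2^{\mathcal P}$ that assigns to a set $U\subseteq I'$ the number of odd vertices in each piece, modulo $2$. For a nonempty set in the kernel, the odd vertices of $Y$ form a union of two-vertex pieces, so the set would be admissible. Hence the map is injective. As $|\mathcal P|\le|I'|$, it is bijective, and each $D_t$ contains exactly $|I'\cap D_t|$ pieces.

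For $p\in\mathcal P$, let $U_p$ be the preimage of the unit vector at $p$. With respect to $U_p$, the piece $p$ has exactly one odd vertex $a_p$, and the other odd vertices of $Y$ form a union of two-vertex pieces. Since $U_p$ is not admissible, no neighbor of $a_p$ holds a token or lies in $N(U_p)$.

Put $A=\{a_p:p\in\mathcal P\}$, and suppose that $a_p$ and $a_q$ are adjacent. Then $a_q\notin N(U_p)$. The piece $q$ has at most two vertices, and an even number of them are odd with respect to $U_p$, so none of them is. Likewise, $p$ has no odd vertex with respect to $U_q$. Thus, for the symmetric difference $U_p\triangle U_q$, the odd vertices of $Y$ are $a_p$, $a_q$, and the vertices of some two-vertex pieces other than $p$ and $q$. The edge $a_pa_q$ and these pieces form a matching, so $U_p\triangle U_q$ is admissible, a contradiction. Hence $A$ is independent, and the claim follows.

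\medskip\noindent\emph{Finishing a round.}
Consider a part $D_t$, and let $I^*=I_t\setminus I'$ be its set of deleted vertices. Every vertex of $N[I^*]\cap D_t$ is deleted or holds a token, so it neither lies in $A$ nor has a neighbor in $A$. Hence any independent set $S\subseteq N[I^*]\cap D_t$ can be added to $A\cap D_t$, which gives
$$|S|\le|I_t|-|A\cap D_t|=|I^*|.$$
By \eqref{eq:minimal}, only two cases are possible.
\begin{itemize}
\item $I^*=I_t$. Then all vertices of $D_t\setminus I_t$ have a deleted neighbor and hold a token. We call the part \emph{finished}.
\item $I^*=\emptyset$. Then $A\cap D_t$ is a maximum independent set of $G[D_t]$, so every vertex of $D_t$ lies in $A$ or has a neighbor in $A$. Thus no vertex of $D_t$ holds a token, and the whole part is still open. In particular, $Z_t=\emptyset$.
\end{itemize}

At least one part is finished. Indeed, if $I$ has no neighbor in $T$, then $r$ holds a token, so the part of $r$ is finished. If $I$ has a neighbor in $T$, then there was no loan and all of $T$ holds tokens. If no part were finished, $A$ would be a maximum independent set of $G[D]$ without neighbors in $T$, contradicting the choice of $I$.

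If there was a loan, we now repay it. Since the part of $r$ is finished, $r$ has a deleted neighbor $u\in I$. The vertex $r$ already held a token when $u$ was deleted, so only two of the three copies of $h_{ru}$ were spent. With the third copy and the second copy of $h_{wr}$, we give $w$ the token $h_{wr}-h_{ru}=x_w-x_u$. This restores (A). Every edge of $H$ of which a copy was spent in this round is a link or lies inside a finished part, so (E) holds too. The number of open vertices has decreased, and after finitely many rounds none is left.

\medskip\noindent\emph{The final stage.}
Now every undeleted vertex holds a token. We delete those outside $R$ one at a time, by an adaptation of the argument of Wong and Zhu \cite{WZ16}. Root each tree of $\Phi$, at its vertex in $R$ if it has one, and order the undeleted vertices outside $R$ so that each precedes its parent. Let $u$ be the next vertex. For every undeleted neighbor $v$ with $uv\notin\Phi$, play $h_{uv}-\tau_v\equiv x_u$ and let the second copy of $h_{uv}$ be the new $\tau_v$. This is possible by (D). The only undeleted vertex that can be joined to $u$ by a link is its parent. If $u$ has a parent, play $\tau_u\equiv x_u$. Then $u$ is served exactly $\deg_H(u)$ times and can be deleted.

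In the end, $F(\partial)Q_G=c\,Q_{G[R]}$ with $c\neq0$, and each $w\in R$ still holds a token. Multiplying $F/c$ by the tokens of the vertices of $R'$ proves (a).

For (b), fix $w\in R$, and call $\rho_w$ and the copies of the forms $h_e$ with $e\ni w$ the \emph{$w$-items}. No $w$-item is used in an exchange. Each edge at $w$ is handled exactly once: in step (1), in step (2), as the link in step (5), as the link of a loan, or in the final stage. A pair of edges in step (1) yields two played forms. In each of the other operations, one edge is handled and one form containing $w$-items leaves $w$. This form is played or, in the case of a loan, becomes a token and ends up in at most one played form. All other spent $w$-items go into a token held by $w$, which can leave $w$ only through one of the operations just listed. Hence at most $\deg(w)$ played forms contain a $w$-item.

If $R$ is independent, then $F$ is a product of $|E|$ played forms and $F(\partial)Q_G$ is a nonzero constant. Expand $F$ into products of $|E|$ members of $X$, using Lemma~\ref{lem:odd} for the items from exchanges. In each product, for every $w\in R$, at most $\deg(w)$ factors are $w$-items. At least one of the products does not annihilate $Q_G$, and (b) follows.
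\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lefschetz}]
After rescaling the variables, we may assume that all $\lambda_e=1$. Multiplication by $\ell$ does not change the exponents outside $S$. So we may pass to the terms of $f$ that agree with $y^k$ outside $S$, and assume that $f$ involves only the variables of $S$. Let $g$ be the homogeneous part of $f$ of degree $m=\sum_{e\in S}k_e$, viewed in the algebra
$$\mathcal A=\RR[y_e:e\in S]\big/\big(y_e^{K_e+1}:e\in S\big).$$
Then $g\ne0$, and we must show that $\ell g\ne0$ in $\mathcal A$.

Equip $\mathcal A$ with the inner product in which the monomials are orthogonal and $\|y^j\|^2=\prod_e j_e!\,K_e!/(K_e-j_e)!$. Let $L_e$ be multiplication by $y_e$. Its adjoint is given by $L_e^*y^j=j_e(K_e-j_e+1)\,y^j/y_e$. A direct computation gives $(L_e^*L_e-L_eL_e^*)y^j=(K_e-2j_e)y^j$, while $L_e^*$ commutes with $L_{e'}$ for $e'\ne e$. With $L=\sum_eL_e$, it follows that
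$$\|\ell g\|^2=\|L^*g\|^2+\Big(\sum_{e\in S}K_e-2m\Big)\|g\|^2>0 .\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Alon} N. Alon, Combinatorial Nullstellensatz, \emph{Combin. Probab. Comput.} 8 (1999), 7--29.
\bibitem{AP} F. Ardila and A. Postnikov, Combinatorics and geometry of power ideals, \emph{Trans. Amer. Math. Soc.} 362 (2010), 4357--4384.
\bibitem{BGN} T. Bartnicki, J. Grytczuk, and S. Niwczyk, Weight choosability of graphs, \emph{J. Graph Theory} 60 (2009), 242--256.
\bibitem{Cao} L. Cao, Total weight choosability of graphs: Towards the 1-2-3-conjecture, \emph{J. Combin. Theory Ser. B} 149 (2021), 109--146.
\bibitem{Deng} K. Deng, Regular graphs are universally 3-edge-weightable, arXiv:2602.06659 (2026).
\bibitem{DQ} K. Deng and H. Qiu, Every graph is uniform-span $(2,2)$-choosable: Beyond the 1-2 conjecture, arXiv:2506.14253 (2025).
\bibitem{Friedman} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no. 910.
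\bibitem{HR} O. Holtz and A. Ron, Zonotopal algebra, \emph{Adv. Math.} 227 (2011), 847--894.
\bibitem{KKP} M. Kalkowski, M. Karo\'nski, and F. Pfender, Vertex-coloring edge-weightings: Towards the 1-2-3-conjecture, \emph{J. Combin. Theory Ser. B} 100 (2010), 347--349.
\bibitem{KLT} M. Karo\'nski, T. {\L}uczak, and A. Thomason, Edge weights and vertex colours, \emph{J. Combin. Theory Ser. B} 91 (2004), 151--157.
\bibitem{Keusch4} R. Keusch, Vertex-coloring graphs with 4-edge-weightings, \emph{Combinatorica} 43 (2023), 651--658.
\bibitem{Keusch3} R. Keusch, A solution to the 1-2-3 conjecture, \emph{J. Combin. Theory Ser. B} 166 (2024), 183--202.
\bibitem{LWZ} Y.-C. Liang, T.-L. Wong, and X. Zhu, Graphs with maximum average degree less than $11/4$ are $(1,3)$-choosable, \emph{Discrete Math.} 341 (2018), 2661--2671.
\bibitem{LZ} H. Lu and X. Zhu, Dense Eulerian graphs are $(1,3)$-choosable, \emph{Electron. J. Combin.} 29(2) (2022), P2.54.
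\bibitem{NT} G. L. Nemhauser and L. E. Trotter, Vertex packings: Structural properties and algorithms, \emph{Math. Programming} 8 (1975), 232--248.
\bibitem{Proctor} R. A. Proctor, Representations of $\mathfrak{sl}(2,\mathbb C)$ on posets and the Sperner property, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 275--280.
\bibitem{PW} J. Przyby{\l}o and M. Wo\'zniak, Total weight choosability of graphs, \emph{Electron. J. Combin.} 18(1) (2011), P112.
\bibitem{Stanley} R. P. Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner property, \emph{SIAM J. Algebraic Discrete Methods} 1 (1980), 168--184.
\bibitem{WZ11} T.-L. Wong and X. Zhu, Total weight choosability of graphs, \emph{J. Graph Theory} 66 (2011), 198--212.
\bibitem{WZ16} T.-L. Wong and X. Zhu, Every graph is $(2,3)$-choosable, \emph{Combinatorica} 36 (2016), 121--127.
\bibitem{Zhu} X. Zhu, Every nice graph is $(1,5)$-choosable, \emph{J. Combin. Theory Ser. B} 157 (2022), 524--551.
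\end{thebibliography}

\end{document}
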